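\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pt}{{\bullet}}
\newcommand{\id}{\mathrm{id}}

\title{A classification of Hopf poset growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeats and Zalel introduced an equation for growing posets which depends on two sequences of couplings and a power series. In two regions of parameter space they determined when its solution generates a subHopf algebra of the Hopf algebra of posets. For growth from a single element we treat the whole parameter space, over any field of characteristic zero: the solution generates a subHopf algebra which is not finitely generated exactly when the model lies in one of eleven explicit families. We also determine all Hopf Classical Sequential Growth models with arbitrary couplings and arbitrary initial data.
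\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Causal set theory models spacetime by a locally finite poset \cite{BLMS}. Its best understood dynamics are the Classical Sequential Growth (CSG) models of Rideout and Sorkin \cite{RS}, which add one maximal element at a time, with weights determined by couplings $t_0,t_1,\ldots$. The couplings are nonnegative when the weights are probabilities, and complex in the simplest quantum version of the models \cite{SZ}.

Growth also produces the standard subHopf algebras of the Connes--Kreimer Hopf algebra of rooted trees. Adding leaves gives the Connes--Moscovici Hopf algebra \cite{CK,CM}. Adding roots gives the solutions of combinatorial Dyson--Schwinger equations \cite{BK}, and Foissy determined which of these generate subHopf algebras \cite{F1,F2}. More general sequences of trees with one generator in each degree were studied by Dugan, Foissy and Yeats \cite{DFY}.

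Yeats and Zalel \cite{YZ} placed both kinds of growth, and the CSG models, in a single equation, recalled in \eqref{eq growth}. Its parameters are two sequences $s$ and $t$, a power series $f$, and initial data. Their main theorem decides the Hopf property in Foissy's region, and in the region where $s$ is constant, $f(u)=1+u$ and $t_i\geq0$. They asked for the full characterization, and singled out signed couplings, nonlinear $f$ and unconstrained $s$ as open cases.

Here we let $s$, $t$ and $f$ vary simultaneously. For the models which grow from a single element, we list all those whose solution generates a subHopf algebra that is not finitely generated (Theorem~\ref{thm main}). Among them are a family attached to roots of unity, in which all but finitely many generators are primitive, and a family with a square root for $f$ whose couplings are not Hopf for $f(u)=1+u$. For the CSG models we also allow arbitrary initial data (Theorem~\ref{thm csg}). Together the two theorems contain the main theorem of \cite{YZ}. We do not list the finitely generated subHopf algebras in general, and we treat larger initial data only for the CSG models.

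The proof encodes the growth operator in each degree by a vector, which the coproduct cuts into a head and a tail. Posets with one minimal element then show that heads and tails must usually repeat the vectors of lower degree.

\section{Background}

\subsection{Posets}

Posets are finite and taken up to isomorphism. We write $\pt$ for the one-element poset and $\ell_n$ for the chain with $n$ elements. A \emph{relation} is a pair $x\prec y$. A poset is \emph{rooted} if it has exactly one minimal element; a rooted poset is connected. For $S\subseteq P$, let $D(S)$ be the down-set generated by $S$, and let $B_S(P)$ be $P$ together with a new maximal element lying above exactly the elements of $D(S)$.

\subsection{Hopf algebras}

Let $\K$ be a field of characteristic zero. The Hopf algebra of posets $H=\bigoplus H_n$ has the posets as a basis and is graded by cardinality \cite[Section 13.1]{AM}. The product is disjoint union, so $H$ is the polynomial algebra on the connected posets. The coproduct is
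\[
\Delta(P)=\sum_{D\text{ down-set of }P}(P\setminus D)\otimes D .
\]
Write $\Delta_{k,j}$ for its component in $H_k\otimes H_j$. The derivations $\partial^\pm$ are defined on $H_n$ by $\Delta_{1,n-1}G=\pt\otimes\partial^+G$ and $\Delta_{n-1,1}G=\partial^-G\otimes\pt$. An element $G$ is \emph{primitive} if $\Delta G=G\otimes1+1\otimes G$. The \emph{right factors} of $T\in H\otimes H$ are the elements of the smallest subspace $R$ with $T\in H\otimes R$, and \emph{left factors} are defined likewise. We write $G\propto G'$ for $G\in\K G'$.

Natural growth is the derivation $N(P)=\sum_{x\in P}B_{\{x\}}(P)$. The Connes--Moscovici algebra $\mathcal H_{CM}=\K[\pt,N\pt,N^2\pt,\ldots]$ is a subHopf algebra of $H$ \cite{CK}.

\subsection{Growth models}

Let $s=(s_i)_{i\geq0}$ and $t=(t_k)_{k\geq0}$ be nonzero sequences in $\K$, and let $f\in\K[[u]]$ with $f(0)=1$. The equation of \cite{YZ} is
\begin{equation}\label{eq growth}
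A(x)=b(x)+xM\big(f(A(x))\big),\qquad M(P)=\sum_{S\subseteq P}t_{|S|}s_{|P|-|S|}B_S(P).
\end{equation}
Here $b(x)=\sum_{n=1}^db_nx^n$, with $b_n\in H_n$ and $b_d\neq0$ if $d>0$, where
\[
d=\min\{k:t_k\neq0\}+\min\{i:s_i\neq0\}.
\]
There is a unique solution $A(x)=\sum_{n\geq1}a_nx^n$, and $a_n\in H_n$. Put $\A=\K[a_1,a_2,\ldots]$. The model is \emph{Hopf} if $\Delta\A\subseteq\A\otimes\A$. The CSG models are those with $s$ constant and $f(u)=1+u$.

If $d\leq1$, then $a_1$ is a nonzero multiple of $\pt$ and there are no other initial data. These are the models which \emph{grow from a single element}. They include Foissy's equations and all CSG models with $t_0\neq0$ or $t_1\neq0$.

\section{General set up}

We begin by changing coordinates on the growth operators.

\begin{definition}
Given $\nu=(\nu_0,\ldots,\nu_n)\in\K^{n+1}$, define its \emph{weights} $w_0,\ldots,w_n$ by $\nu_j=\sum_k\binom jkw_k$. For $P\in H_n$ put $M_\nu(P)=\sum_{S\subseteq P}w_{|S|}B_S(P)$. The \emph{difference vector} $\omega\in\K^n$ of $\nu$ has entries
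\[
\omega_j=\nu_{j+1}-\nu_j=\sum_k\binom jkw_{k+1},\qquad 0\leq j<n.
\]
We write $\nu[i,j]=(\nu_i,\ldots,\nu_j)$.
\end{definition}

Separating the term $S=\emptyset$ gives $M_\nu G=\nu_0\,\pt G+M^\circ_\omega G$, where $M^\circ_\omega$ depends only on $\omega$. The vector $\omega$ is constant exactly when $w_k=0$ for all $k\geq2$, and then $M^\circ_\omega=\omega_0N$.

\begin{lemma}\label{lem coproduct}
For $G\in H_n$,
\[
\Delta M_\nu G=\sum_{k+j=n}\big(\id\otimes M_{\nu[0,j]}+M_{\nu[j,n]}\otimes\id\big)\Delta_{k,j}G .
\]
\end{lemma}

\begin{proof}
A down-set of $B_S(P)$ meets $P$ in a down-set $D$, say of size $j$. If it contains the new element, then $S\subseteq D$ and we obtain $(P\setminus D)\otimes B_S(D)$. Otherwise we obtain $B_{S\setminus D}(P\setminus D)\otimes D$. Summing over $S\cap D$ replaces $w_i$ by $\sum_l\binom jlw_{i+l}$, and these are the weights of $\nu[j,n]$.
\end{proof}

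\begin{lemma}\label{lem injective}
If $\nu\neq0$, then $M_\nu$ is injective on $H_n$.
\end{lemma}

\begin{proof}
Let $w_k$ be the first nonzero weight. Then $M_\nu$ adds at least $k$ relations, and the part which adds exactly $k$ is $w_kE_k$, where $E_k(P)$ is the sum of $B_D(P)$ over the down-sets $D$ of size $k$. So it suffices to show that $E_k$ is injective on $H_n$.

Define the core of $P$ by deleting all maximal elements having exactly $k$ elements below them. A down-set of size $k$ lies in the core, and $E_k$ preserves cores. The posets with a given core $C$ correspond to the $\mathrm{Aut}(C)$-orbits of monomials in variables $y_D$, indexed by the down-sets of $C$ of size $k$. Averaging identifies their span with the ring of invariant polynomials. On this ring $E_k$ is multiplication by $\sum_Dy_D$, which is nonzero because $n\geq k$.
\end{proof}

On $H_n$ the operator of \eqref{eq growth} is $M_{\nu^n}$, where $\nu^n$ has weights $t_ks_{n-k}$. Upper indices on $\nu$ and $\omega$ will always denote this degree. We put
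\begin{equation}\label{eq omega}
\omega^n_j=\sum_i\binom jit_{i+1}s_{n-1-i},\qquad\theta_n=\nu^n_0=t_0s_n,\qquad\lambda_n=\nu^n_n=\theta_n+\sum_j\omega^n_j .
\end{equation}

Suppose now that $d\leq1$. We set $x=1$ and work in the graded completion. Write $F=f(A)-1=\sum_{n\geq1}F_n$, so that $a_{n+1}=M_{\nu^n}F_n$ for $n\geq1$. By Lemma~\ref{lem coproduct},
\begin{equation}\label{eq partial}
\partial^+a_{n+1}=\lambda_nF_n+M_{\nu^n[0,n-1]}\partial^+F_n,\qquad
\partial^-a_{n+1}=\theta_nF_n+M_{\nu^n[1,n]}\partial^-F_n .
\end{equation}

\begin{definition}
For $n=k+j$ put $T_{k,j}=\Delta_{k,j}F_n$. The \emph{head} of $T_{k,j}$ consists of the first $j$ entries of $\omega^n$, and its \emph{tail} consists of the last $k$ entries.
\end{definition}

\begin{lemma}\label{lem criterion}
Let the model be Hopf and let $k,j\geq1$. Then $M^\circ_\omega G\in\A$ whenever $\omega$ is the head of $T_{k,j}$ and $G$ is a right factor, or $\omega$ is the tail and $G$ is a left factor.
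\end{lemma}

\begin{proof}
We have $\Delta_{k,j+1}a_{n+1}=(\id\otimes M_{\nu^n[0,j]})T_{k,j}+(M_{\nu^n[j+1,n]}\otimes\id)T_{k-1,j+1}$. The left side and the last term lie in $H\otimes\A$, hence so does the remaining term. This proves the statement for heads, and the one for tails is symmetric.
\end{proof}

Finally we remove the scaling freedom. Let $a_1=c\,\pt$, suppose $f'(0)s_0t_1\neq0$, and put $\xi=1/(f'(0)s_0t_1)$. Replace $A(x)$, $s$, $t$ and $f(u)$ by
\[
\frac{A(\xi x)}{c\xi},\qquad\frac s{s_0},\qquad\frac t{t_1},\qquad1+\frac{f(c\xi u)-1}{c\xi f'(0)} .
\]
This does not change $\A$. It produces the \emph{normalised} model, in which
\[
s_0=t_1=f'(0)=1,\qquad A=\pt+MF .
\]
Let $g(v)=v+g_2v^2+\cdots$ be the compositional inverse of $f-1$, and put $\phi=-2g_2=f''(0)$. Then $A=g(F)$, so $\K[a_1,\ldots,a_n]=\K[F_1,\ldots,F_n]$. By Lemma~\ref{lem coproduct}, $\Phi=\Delta F$ satisfies
\begin{equation}\label{eq Phi}
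g(\Phi)=\pt\otimes1+1\otimes\pt+\sum_{n=k+j\geq1}\big(\id\otimes M_{\nu^n[0,j]}+M_{\nu^n[j,n]}\otimes\id\big)\Phi_{k,j}.
\end{equation}
This equation determines a series $\Phi$ without constant term degree by degree.

\section{Main result}

Put $\psi_\mu(u)=(1-\mu u)^{-1/\mu}$, with $\psi_0(u)=e^u$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
family & $s_i$ $(i\geq1)$ & $t_0$ & $t_k$ $(k\geq2)$ & $f(u)$\\ \hline
1 & any nonzero & any & $0$ & any\\ \hline
2 & $0$ & any & any nonzero & $1+u$\\
3 & $\sigma^i$ & $1/z$ & $z^{k-1}$ & $1+u$\\
4 & $\sigma^i$ & any & $(-\sigma)^{k-1}$ & $1+u$\\
5 & see \eqref{eq roots} & $1/z$ & see \eqref{eq roots} & $1+u$\\ \hline
6 & $0$ & any & $1$ & $\psi_\mu(u)$\\
7 & $0$ & any & $(-1)^{k-1}$ & $1+u/(1+u)$\\
8 & $0$ & any & $2/(k+1)$ & $(1+e^{2u})/2$\\ \hline
9 & $1$ & $-1$ & $(-1)^{k-1}$ & $2-\psi_\mu(-u)$\\
10 & $(-1)^i$ & $1$ & $1$ & $1/(1-u)$\\
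11 & $1$ & $-1$ & $(-1)^{k-1}(1+\kappa-\kappa k)$ & $2-\sqrt{1-2u}$\\ \hline
\end{tabular}
\medskip
\caption{The normalised Hopf models. The parameters are $\sigma,z\in\K\setminus\{0\}$ and $\mu,\kappa\in\K$.}\label{table}
\end{table}

In family 5 of Table~\ref{table}, $1+z/\sigma$ is a root of unity of order $r\geq2$, and
\begin{equation}\label{eq roots}
s_n=\sigma^n,\quad t_n=z^{n-1}\quad(n<r),\qquad\quad s_n=0,\quad\sum_{l<r}\binom nl\sigma^lt_{n-l}=0\quad(n\geq r).
\end{equation}
For example, $r=2$ and $\sigma=1$ give $s=(1,1,0,0,\ldots)$, $t_0=-\frac12$ and $t_k=(-1)^{k-1}k!$ for $k\geq1$.

\begin{thm}\label{thm main}
Let $d\leq1$, with $s$, $t$ and $f$ otherwise arbitrary.
\begin{enumerate}
\item $\A$ is a subHopf algebra which is not finitely generated if and only if $f'(0)s_0t_1\neq0$ and the normalised model appears in Table~\ref{table}. The $a_n$ are then algebraically independent.
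\item If $\A$ is a finitely generated subHopf algebra, then either $\A=\K[\pt]$, or there is an $m\geq2$ with $s_{m-1}=t_m=0$ and $\A=\K[a_1,\ldots,a_m]$.
\end{enumerate}
\end{thm}

In particular, if $s$ or $t$ has no zero term, as in both regions of \cite{YZ}, then Table~\ref{table} and the case $\A=\K[\pt]$ exhaust the Hopf models with $d\leq1$. The remaining CSG models are covered by the next theorem.

\begin{thm}\label{thm csg}
Let $s_i=1$ for all $i$, $f(u)=1+u$ and $d\geq2$. The model is Hopf if and only if $\K[b_1,\ldots,b_d]$ is a subHopf algebra, $b_1\neq0$, $b_d$ is primitive, and
\[
t_k=(-1)^{k-d}\binom{k-1}{d-1}t_d\qquad\text{for all }k\geq d .
\]
\end{thm}

Families 1 and 3 extend the forest, tree and Transitive Percolation models of \cite{YZ}. Family 2 gives the ladders and family 6 is Foissy's \cite{F1}. The solutions in families 7 and 8 are also sequences of trees, of the kind considered in \cite{DFY}, and we do not claim that the algebras they generate are new. Family 9 is Foissy's equation for a different Hochschild 1-cocycle, so its Hopf property also follows from the universal property in \cite{CK}. The coproduct formulas of shape $UV^j$ below are modelled on those known for Dyson--Schwinger equations \cite{BK,F1}.

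Let $m_0$ be the least $m\geq1$ with $\omega^m=0$, and let $m_0=\infty$ if there is none. We say that the model \emph{stalls} if $m_0<\infty$. Theorem~\ref{thm main} reduces to three propositions about normalised models.

\begin{prop}\label{prop nonlinear}
A model with $f\neq1+u$ which does not stall is Hopf if and only if it lies in family 1 or in one of the families 6--11.
\end{prop}

\begin{prop}\label{prop linear}
A model with $f=1+u$ which does not stall is Hopf if and only if it lies in one of the families 1--5.
\end{prop}

\begin{prop}\label{prop stall}
If a Hopf model stalls, then $\A=\K[a_1,\ldots,a_{m_0}]$.
\end{prop}

We prove a series of lemmas and assemble them in Section~\ref{sec proofs}. Models are normalised unless stated otherwise, and we abbreviate $\sigma=s_1$ and $\tau=t_2$. Thus $\omega^1=(1)$, $\omega^2=(\sigma,\sigma+\tau)$, and in general
\[
\omega^n=(s_{n-1},\ s_{n-1}+\tau s_{n-2},\ s_{n-1}+2\tau s_{n-2}+t_3s_{n-3},\ \ldots).
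\]

\subsection{Heads and tails}

Put
\[
\A'=\K[F_i:i\leq m_0],\qquad J=\{i<m_0:\omega^i\text{ is constant}\},\qquad\B=\K[F_i:i\in J].
\]
The \emph{order} of a monomial in the generators of $\A'$ is its number of factors. An element is \emph{indecomposable} if it contains a monomial of order one. The first assertion of the next lemma justifies this terminology.

\begin{lemma}\label{lem rigid}
The $F_i$ with $i\leq m_0$ are algebraically independent. Let $G\in\A'$ be nonzero and homogeneous of degree $j\geq1$, let $\omega\in\K^j$ be nonzero, and suppose $M^\circ_\omega G\in\A'$.
\begin{enumerate}
\item If $G$ is indecomposable, then $j<m_0$ and $\omega\propto\omega^j$.
\item If $\omega$ is not constant, then $G$ is indecomposable and $G\propto F_j$.
\item If $\omega$ is constant, then $G\in\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grade the algebra $H$ by the number of minimal elements. The operators $M^\circ_\omega$ preserve this grading. Since a product of nonempty posets is not rooted, $a_i$ and $F_i$ have the same rooted part $r_i$, and $r_{i+1}=M^\circ_{\omega^i}r_i$. By Lemma~\ref{lem injective}, $r_i\neq0$ for $i\leq m_0$. These $r_i$ are linearly independent combinations of connected posets, so they are algebraically independent. Hence so are the $F_i$. Moreover, the lowest graded part of an element of $\A'$ is obtained by substituting $r_i$ for $F_i$ in its terms of least order. In particular it involves only posets whose components are all rooted.

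Let $G_0$ be the lowest part of $G$. The lowest part of $M^\circ_\omega G$ is $M^\circ_\omega G_0\neq0$.

(1) Here $G_0\propto r_j$. So $j<m_0$ and $M^\circ_\omega r_j=cM^\circ_{\omega^j}r_j$ for some $c$. Lemma~\ref{lem injective} gives $\omega=c\,\omega^j$.

(2) Suppose that $G$ is decomposable, so that each poset $P$ in $G_0$ has at least two components. Let $k\geq2$ be least with $w_k\neq0$, and choose a down-set $D$ of $P$ of size $k$ containing two minimal elements. Every set generating $D$ has at least two elements, so the total weight of these sets is $w_k$. In $B_D(P)$ the new element is the only one above two minimal elements, so $(P,D)$ can be recovered up to isomorphism and no cancellation occurs. Thus $M^\circ_\omega G_0$ contains a poset with a component which is not rooted, a contradiction.

So $G$ is indecomposable, and $\omega\propto\omega^j$ by (1). Therefore $M^\circ_\omega F_j\in\A'$. For a suitable $c$, the element $G-cF_j$ is decomposable and is sent into $\A'$ by $M^\circ_\omega$, so it is zero.

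(3) By Lemma~\ref{lem injective}, the $r_i$ together with the $Nr_i$ for $i\notin J$ are linearly independent, where $i\leq m_0$ throughout. So the $NF_i$ with $i\notin J$ are algebraically independent over $\A'$. For $i\in J$ we have $NF_i\in\A'$. Since $NG=\sum_i(\partial G/\partial F_i)NF_i$ lies in $\A'$, it follows that $\partial G/\partial F_i=0$ for $i\notin J$.
\end{proof}

Let $c_{k,j}$ be the coefficient of $F_k\otimes F_j$ in $T_{k,j}$. Lemmas~\ref{lem criterion} and~\ref{lem rigid} give the rules on which the classification rests.

\begin{cor}\label{cor rules}
Let the model be Hopf, let $k,j\geq1$ and $n=k+j$, and suppose $a_1,\ldots,a_n\in\A'$.
\begin{itemize}
\item[(R1)] If $T_{k,j}$ has an indecomposable right factor, for instance if $c_{k,j}\neq0$, then its head is $\alpha_{k,j}\omega^j$ for some $\alpha_{k,j}\in\K$. Equivalently,
\begin{equation}\label{eq ratio}
t_i(s_{n-i}-\alpha_{k,j}s_{j-i})=0\qquad(1\leq i\leq j).
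\end{equation}
\item[(R2)] If the head is not constant and $T_{k,j}\neq0$, then $j<m_0$, the head is a multiple of $\omega^j$, and $T_{k,j}\in\A'\otimes F_j$.
\item[(R3)] If the head is constant and nonzero, then $T_{k,j}\in\A'\otimes\B$.
\end{itemize}
Apart from \eqref{eq ratio}, the same rules hold for tails and left factors. In (R1) we then write the tail as $\beta_{k,j}\omega^k$.
\end{cor}

If $\nu$ has difference vector $\alpha\omega^j$, then
\begin{equation}\label{eq MF}
M_\nu F_j=\alpha a_{j+1}+(\nu_0-\alpha\theta_j)\,\pt F_j .
\end{equation}
For a Hopf model and $k+j\leq m_0$, the coefficient of $F_k\otimes F_j$ in \eqref{eq Phi} gives
\begin{equation}\label{eq c}
c_{k,j}=\phi+\alpha_{k,j-1}c_{k,j-1}+\beta_{k-1,j}c_{k-1,j}.
\end{equation}
Here a term is omitted when its factor $c$ vanishes. The second term is to be read as $\theta_k$ when $j=1$, and the third as $\lambda_j$ when $k=1$.

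\begin{lemma}\label{lem K}
Let the model be Hopf.
\begin{enumerate}
\item If $n\geq2$ and $1,\ldots,n\in J$, then $c_{1,n}\neq c_{n,1}$, and no indecomposable element of $\A'$ of degree $n+1$ is primitive.
\item Suppose the model does not stall and is not in family 1. Let $K\geq2$ be least with $t_K\neq0$. Then $K\leq3$, and $T_{2,1}=0$ if $K=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\delta_n=c_{1,n}-c_{n,1}$. All entries of $\omega^i$ equal $s_{i-1}\neq0$ for $i\leq n$, so \eqref{eq c} gives $\delta_n=ns_{n-1}+\delta_{n-1}s_{n-1}/s_{n-2}$. Hence $\delta_n=(2+\cdots+n)s_{n-1}\neq0$. In the coproduct of a decomposable element, $F_1\otimes F_n$ and $F_n\otimes F_1$ have equal coefficients, and the second claim follows.

(2) The vectors $\omega^i$ with $i<K$ are constant, while $\omega^K=(s_{K-1},\ldots,s_{K-1},s_{K-1}+t_K)$. By (R2), $T_{k,K-k}=0$ for $2\leq k<K$. By coassociativity $\partial^+F_K$ is primitive. If $K\geq4$, then (1) gives $c_{1,K-1}\neq0$. So $\partial^+F_K$ is an indecomposable primitive of degree $K-1\geq3$, contradicting (1).
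\end{proof}

In Sections~\ref{sec nonlinear} and~\ref{sec linear}, except when proving converses, \emph{the model is Hopf, does not stall, and is not in family 1}. Thus $\A'=\A$, $K\in\{2,3\}$ and $K\notin J$. If $\sigma=0$ then $K=2$, because $\omega^2\neq0$.

\subsection{Nonlinear models}\label{sec nonlinear}

In this subsection $f\neq1+u$.

\begin{lemma}\label{lem phi}
We have $\phi\neq0$.
\end{lemma}

\begin{proof}
Otherwise let $h\geq3$ be least with $g_h\neq0$. Put $j=(h-1)K$ and consider the monomial $X=F_K^{h-1}$. It does not occur in $a_j$. By (R2), (R3) and \eqref{eq MF}, the element $M_{\nu^j[0,j-1]}\partial^+F_j$ is a multiple of $a_j$ modulo the ideal generated by the $F_i$ with $i\in J$. So by \eqref{eq partial}, $X$ does not occur in $\partial^+a_{j+1}$.

On the other hand $\partial^+A=g'(F)\partial^+F$, so $X$ has coefficient $-hg_h\neq0$ in $\partial^+F_{j+1}$. By (R2) and (R3), the first $j$ entries of $\omega^{j+1}$ vanish. The same argument with $\partial^-$ shows that the last $j$ entries vanish, so the model stalls.
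\end{proof}

\begin{lemma}\label{lem dichotomy}
Either $s_i=0$ for all $i\geq1$, or all $s_i$ are nonzero and $T_{k,j}\in\A\otimes F_j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
\emph{Case $\sigma=0$.} Suppose $m\geq2$ is least with $s_m\neq0$. The first $m$ entries of $\omega^{m+1}$ equal $s_m$, whereas $\omega^2,\ldots,\omega^m$ begin with $0$. By (R1), $c_{k,j}=0$ whenever $k+j=m+1$, so $c_{m,2}=\phi$. Now (R1) gives $\omega^{m+2}_0=\omega^{m+2}_2=0$. But $\omega^{m+2}_2-\omega^{m+2}_0=2\tau s_m\neq0$.

\emph{Case $\sigma\neq0$, $K=2$.} If $s$ has no zero term, then all heads of length at least two are nonconstant, and (R2) finishes the proof. So suppose $m\geq2$ is least with $s_m=0$. Then $\omega^{m+1}=(0,\tau s_{m-1},\ldots)$, and (R2) gives $T_{k,j}=0$ for $k+j=m+1$, $k\geq1$, $j\geq2$. Since also $\omega^{m+1}_0=0$, equation \eqref{eq c} gives $c_{2,m}=c_{m,2}=\phi$.

The first two entries of $\omega^{m+2}$ are equal and those of $\omega^m$ are not. So (R1) for $c_{2,m}$ shows that the first $m$ entries of $\omega^{m+2}$ vanish. If $m\geq3$, the tail of $T_{m,2}$ is then a multiple of $\omega^m$ beginning with $0$. As $\omega^m_0\neq0$, we get $\omega^{m+2}=0$, a contradiction.

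Let $m=2$. Then $s_3=0$ and $\omega^4=(0,0,t_3\omega^2)$, so $t_3\neq0$. Since $\omega^3=(0,\tau\sigma,\ldots)$, (R2) gives $T_{1,3}=0$. Thus $c_{2,3}=\phi$, and (R1) gives $s_4=0$ and $\omega^5=(0,0,0,t_4\omega^2)$. So $T_{1,4}=0$ by (R2). Next, $T_{2,2}$ is a nonzero element of $F_2\otimes\A$ by (R2), and $T_{1,3}=0$, so coassociativity gives $c_{1,1}=0$. Hence $c_{2,1}=\phi$ and $\omega^3=(0,\tau\omega^2)$.

As $c_{1,1}=\cdots=c_{1,4}=0$, equation \eqref{eq c} gives $\lambda_2=\lambda_3=\lambda_4=-\phi$. But $\lambda_3=\tau\lambda_2$ and $\lambda_4=t_3\lambda_2$ by \eqref{eq omega}, so $\tau=t_3=1$. The two expressions $2\tau\sigma+t_3$ and $\tau(\sigma+\tau)$ for $\omega^3_2$ now force $\sigma=0$, a contradiction.

\emph{Case $K=3$.} We know that $T_{2,1}=0$. For $k\geq3$ the tail of $T_{k,1}$ begins with $(s_k,s_k+t_3s_{k-2})$, while $\omega^k$ begins with two equal entries. So $T_{k,1}=0$ whenever $s_{k-2}\neq0$. In particular $T_{3,1}=0$, so $\theta_3=-\phi$ and $s_3\neq0$. If $s_2=0$, then $c_{1,3}=\phi+\lambda_3=t_3\neq0$, and \eqref{eq ratio} with $i=1$ gives $s_3=0$. So $s_2\neq0$. By induction, $T_{k,1}=0$ and $\theta_k=-\phi$ for all $k\geq3$, and $s$ has no zero term.

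Thus $\partial^-F=1+c_{1,1}\pt$, and $\partial^-a_{n+1}=\theta_nF_n$ for $n\geq3$. The coefficients of $F_2F_3$ and $F_1F_3$ in $\partial^-A=g'(F)\partial^-F$ give $g_3=0$ and then $c_{1,1}=0$. So $F_2$ spans the primitive elements of $H_2$. Since $T_{k+1,1}=0$ for $k\geq1$, the right factors of $T_{k,2}$ are primitive, hence multiples of $F_2$. For $j\geq3$ the head of $T_{k,j}$ is nonconstant and (R2) applies.
\end{proof}

Below, a \emph{series in $F$} means $h(F)$ with $h\in\K[[v]]$. In such a series all the $F_k$ have the same coefficient. We will also use that the equation $(1+cv)g''=2g_2g'$ implies, by repeated differentiation,
\begin{equation}\label{eq ode}
g^{(m)}(v)(1+cv)^{m-1}=m!\,g_m\,g'(v)\qquad(m\geq1),
\end{equation}
where $g_1=1$.

\begin{lemma}\label{lem trees}
If $s_i=0$ for all $i\geq1$, the model lies in family 6, 7 or 8. Conversely, these families are Hopf.
\end{lemma}

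\begin{proof}
Here $\nu^n=(0,\ldots,0,t_n)$ with $t_n\neq0$. By (R2), $\Delta F=1\otimes F+\sum_{k\geq1}F_k\otimes\cQ_k$, where $\cQ_k=\sum_jQ_{k,j}$ has constant term $1$ and $Q_{k,j}$ has degree $j$. Put
\[
\widehat\cQ_0=1+\sum_{j\geq1}t_jF_j,\qquad\widehat\cQ_k=\sum_{j\geq0}\frac{t_{k+j}}{t_k}Q_{k,j}\quad(k\geq1).
\]
Expand $g(\Phi)$ by Taylor's formula and compare the coefficients of $F_{i_1}\cdots F_{i_m}$ in the left tensor factor. Then \eqref{eq Phi} becomes
\begin{equation}\label{eq Q}
g^{(m)}(F)\,\cQ_{i_1}\cdots\cQ_{i_m}=m!\,g_m\,\widehat\cQ_{i_1+\cdots+i_m-1}\qquad(m\geq1).
\end{equation}
The cases $m=1,2$ give $\cQ_i\cQ_j=U\cQ_{i+j}$, where $U=h(F)$ and $h=2g_2g'/g''$. So $\cQ_k=UV^k$ for some $V$. The case $m=3$ gives $g'''h^2=6g_3g'$, which says that $h'$ is constant. Hence $U=1+cF$ and $(1+cv)g''=2g_2g'$ for some $c\in\K$.

Put $y=c+2g_2\neq c$, and let $v_j$ be the coefficient of $F_j$ in $V$. The coefficient of $F_j$ in the case $m=1$ gives
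\begin{equation}\label{eq t}
v_j=t_j-y,\qquad t_{k+j}(c+kv_j)=t_k(t_j+kv_j)\qquad(j,k\geq1).
\end{equation}
Comparing $j=1$ with $j=2$ yields an identity of polynomials in $k$:
\[
(1+kv_1)(1+(k+1)v_1)(c+kv_2)=(c+kv_1)(c+(k+1)v_1)(t_2+kv_2).
\]
\begin{itemize}
\item If $c=1$, then $t_2=1$ and $v_2=v_1$. So $t_{k+2}=t_{k+1}=t_k$ for all but at most one $k\geq1$, and all these $t_k$ equal $1$. This is family 6.
\item If $c\neq1$ and $v_1=0$, then $y=1$, $t_k=c^{1-k}$ and $v_2\neq0$. The identity gives $c^2=1$, so $c=-1$ and $g_2=1$. This is family 7.
\item If $c\neq1$ and $v_1\neq0$, the first two factors on the left and the first two on the right must share a root, so $c=1\pm v_1$. As $1-v_1=y\neq c$, we have $c=1+v_1$. Evaluating at $k=-1/v_1$ gives $v_2=t_2v_1$, that is, $y(t_2-1)=0$. By \eqref{eq t}, $t_2=1$ would force $c=1$. So $y=0$, $c=2$, $g_2=-1$ and $t_k=2/(k+1)$. This is family 8.
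\end{itemize}

Conversely, since \eqref{eq Phi} has a unique solution, it suffices to find $V$ in the completion of $\A$ such that $\cQ_k=UV^k$, with $U=1+cF$, satisfies \eqref{eq Q}. By \eqref{eq ode} only $m=1$ needs checking.

In family 6, take $V=1/g'(F)$. In family 7, let $U^-$ be $U$ with its odd degrees negated, and take $V=UU^-$. Then $g'(F)=U^{-2}$ and $\widehat\cQ_k=U^-V^k$, as required. In family 8, take $V=\widehat\cQ_0$, and let $Y$ be the derivation multiplying degree $j$ by $j$. Then $(Y+1)V=U$, so $(Y+k+1)V^{k+1}=(k+1)UV^k$. Hence $\widehat\cQ_k=V^{k+1}$, as required since $g'(F)=1/U$.
\end{proof}

We turn to the second alternative of Lemma~\ref{lem dichotomy}. Write $T_{k,j}=P_{k,j}\otimes F_j$ and
\[
\cP_j=\sum_{k\geq0}P_{k,j},\qquad\alpha_{k,j}=\frac{s_{k+j-1}}{s_{j-1}},\qquad\widehat\cP_j=\sum_{k\geq0}\alpha_{k,j}P_{k,j}\qquad(j\geq1).
\]
This agrees with the notation of (R1) when $P_{k,j}\neq0$. Substitute $\Phi=F\otimes1+\sum_j\cP_j\otimes F_j$ in \eqref{eq Phi} and use \eqref{eq MF}. The coefficients of $F_iF_j$ and of $F_n$ in the right tensor factor give
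\begin{align}
g''(F)\,\cP_i\cP_j&=2g_2\widehat\cP_{i+j-1}&&(i,j\geq2),\label{eq P2}\\
g'(F)\,\cP_n&=\widehat\cP_{n-1}+\sum_{k\geq0}M_{\nu^{n+k}[n,n+k]}P_{k,n}&&(n\geq1),\label{eq P1}
\end{align}
where $\widehat\cP_0=1+\sum_{k\geq1}\theta_kF_k$.

\begin{lemma}\label{lem geometric}
If all $s_i$ are nonzero, then $s_i=\sigma^i$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{eq P2}, $\cP_j=UV^j$ for $j\geq2$. So for fixed $k$, both $P_{k,j}$ (for $j\geq2$) and $\alpha_{k,j}P_{k,j}$ (for $j\geq3$) are polynomial in $j$. Call $k\geq1$ \emph{active} if the first polynomial is nonzero. For active $k$ and large $j$, the number $\alpha_{k,j}$ is a rational function of $j$, and \eqref{eq ratio} says that
\begin{equation}\label{eq period}
\alpha_{k,j}=\alpha_{k,j+1-i}\qquad\text{whenever }1\leq i\leq j\text{ and }t_i\neq0 .
\end{equation}
Taking $i=K$ shows that $\alpha_{k,j}$ is eventually constant in $j$.

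By \eqref{eq c}, the numbers $c_{k,j}$, $c_{k,j-1}$, $c_{k-1,j}$ are not all zero when $k,j\geq2$. So $1$ or $2$ is active, and therefore the ratios $\rho_i=s_i/s_{i-1}$ take only finitely many values. It also follows that $c_{k,j}\neq0$ for pairs with $k$ and $j$ both arbitrarily large.

Suppose $t$ has a last nonzero term $t_D$, so that $D\geq2$. For such a pair with $k\geq D$, comparing the weights $w_D$ and $w_{D-1}$ of the tail with those of $\omega^k$ gives
\[
jt_D=t_{D-1}(\rho_{k-D+1}-\rho_{k+j-D+1}).
\]
This cannot hold for infinitely many $j$. So infinitely many $t_i$ are nonzero, and \eqref{eq period} shows that $\alpha_{k,j}$ is independent of $j\geq1$. That is, $s_{k+l}=s_ks_l$ for every active $k$ and every $l\geq0$.

If some odd $k$ is active we are done, because $1$ or $2$ is active as well. Otherwise $\cP_j$ and $\widehat\cP_j$ lie in even degrees for $j\geq2$. By \eqref{eq P2} so does $g''(F)$, which forces $g'(F)=1+2g_2F$. Consider \eqref{eq P1} for $n\geq3$. In degree $3$ its left side contains $2g_2F_3$, so $P_{2,n}\neq0$. In degree $5$ it contains $2g_2F_5$. Taking rooted parts, we see that $P_{4,n}$ is indecomposable and that the tail of $T_{4,n}$ is nonzero. By (R1) this tail is a nonzero multiple of the nonconstant vector $\omega^4$, so $P_{4,n}\propto F_4$ by (R2). For $n\geq4$, degree $4$ of \eqref{eq P1} reads
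\[
P_{4,n}+2g_2(F_2P_{2,n}+F_4)=\alpha_{4,n-1}P_{4,n-1}.
\]
This forces $F_2P_{2,n}=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem csg nonlinear}
If $s_i=\sigma^i$ with $\sigma\neq0$, the model lies in family 9, 10 or 11. Conversely, these families are Hopf.
\end{lemma}

\begin{proof}
Let a bar denote the automorphism multiplying degree $k$ by $\sigma^k$. We have $\nu^n=\sigma^n(\nu_0,\ldots,\nu_n)$ for the single sequence $\nu_j=\sum_k\binom jkt_k\sigma^{-k}$. Hence $M_{\nu^{k+j}[0,j]}F_j=\sigma^ka_{j+1}$, and \eqref{eq Phi} is equivalent to \eqref{eq P1} together with
\[
g^{(m)}(F)\,\cP_{i_1}\cdots\cP_{i_m}=m!\,g_m\,\overline{\cP}_{i_1+\cdots+i_m-1}\qquad(m\geq2,\ i_1,\ldots,i_m\geq1).
\]
These last equations say that $\cP_j=UV^j$ for all $j\geq1$, with
\begin{equation}\label{eq UV}
\bar V=V,\qquad g^{(m)}(F)\,U^mV=m!\,g_m\bar U\quad(m\geq2).
\end{equation}
So if $g_3\neq0$ then $U$ is a series in $F$, and if $g_3=0$ then $g$ is quadratic. For $n\geq2$, equation \eqref{eq P1} becomes
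\begin{equation}\label{eq Z}
\big(g'(F)U-\bar U/V\big)V^n=\sum_k\sigma^{n+k}M_{\nu[n,n+k]}P_{k,n}.
\end{equation}
Its part of degree one shows that $\kappa=\sigma^n\nu_n$ does not depend on $n\geq2$.

We claim that $\kappa=0$ or $\sigma=1$. Otherwise the tail of $T_{k,n}$ is nonconstant for $k,n\geq2$, so $P_{k,n}\propto F_k$ for $k\geq1$ and $n\geq2$. If $V_k$ were the lowest nonzero homogeneous part of $V-1$, then $V_k^2/2$ would be the coefficient of $n^2$ in $P_{2k,n}$. So $V=1$, and $U-1$ is linear in the $F_k$. If $g_3\neq0$, then $U$ and $\bar U$ are both series in $F$. This forces $U=1$, and then $g''$ is constant, which is absurd. So $g$ is quadratic and $U^2=\bar U$, which forces $U=1$. Now \eqref{eq Z} reads $2g_2F=\kappa\,\pt$, again absurd. This proves the claim.

The right side of \eqref{eq Z} is therefore $\kappa\,\pt\,\cP_n$. Put $\eta=\sigma\nu_1-\kappa$, and let $L$ act in each degree as $M_{(1,0,\ldots,0)}$. The cases $n\geq2$ and $n=1$ of \eqref{eq P1} become
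\begin{equation}\label{eq final}
(g'(F)-\kappa\,\pt)UV=\bar U,\qquad\bar U=1+t_0\bar F+\eta L(\bar UV).
\end{equation}
The first of these and \eqref{eq UV} give
\begin{equation}\label{eq U}
g''(F)U=2g_2(g'(F)-\kappa\,\pt).
\end{equation}

Suppose $\eta=0$. Then $U=1+t_0F$, so \eqref{eq U} gives $\kappa=0$ and $(1+t_0v)g''=2g_2g'$. Thus $\nu_j=0$ for $j\geq1$, which means $t_k=(-\sigma)^{k-1}$ for all $k\geq0$. If $\sigma=1$ we have family 9. In general the coefficient of $F_k$ in $V=\bar U/(Ug'(F))$ is $t_0(\sigma^k-1)-2g_2$, and it vanishes when $\sigma^k\neq1$ because $\bar V=V$. So if $\sigma\neq1$, then $\sigma^2\in\{1,\sigma\}$. Hence $\sigma=-1$, $t_0=1$ and $g_2=-1$, which is family 10.

Suppose $\eta\neq0$. For $n\geq2$ the vector $\omega^n$ is a nonzero multiple of $(1,-\eta,0,\ldots,0)$. By (R2), $P_{k,1}=0$ for $k\geq2$. So by \eqref{eq final} the coefficients of $F_1$ and $F_3$ in $U$ are $t_0+\eta/\sigma$ and $t_0$. Thus $U$ is not a series in $F$, so $g$ is quadratic, and $U=1+2g_2F-\kappa\,\pt$ by \eqref{eq U}. Hence $2g_2=t_0$ and $\kappa=-\eta/\sigma\neq0$. It follows that $\sigma=1$, $\nu_1=0$ and $t_0=-1$. So $\nu=(-1,0,\kappa,\kappa,\ldots)$ and $g=v-v^2/2$, which is family 11.

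Conversely, it suffices to solve \eqref{eq UV} and \eqref{eq final}. In families 9 and 10 we have $\kappa=\eta=0$. Take $U=1+t_0F$ and $V=\bar U/(Ug'(F))$, and use \eqref{eq ode}; in family 10 we have $V=U\bar U=\bar V$. In family 11 we have $\eta=-\kappa$, and $U=1-F-\kappa\,\pt$, $V=1/U$ is a solution.
\end{proof}

\subsection{Linear models}\label{sec linear}

In this subsection $f=1+u$, so $F_n=a_n$ and $\phi=0$.

\begin{lemma}\label{lem ladders}
If $\sigma=0$, the model lies in family 2.
\end{lemma}

\begin{proof}
Suppose $m\geq2$ is least with $s_m\neq0$. Up to a nonzero factor, $a_{m+1}=\ell_{m+1}+c\,\pt\ell_m$ for some $c$. By (R3), $\partial^+a_{m+1}$ lies in $\K[\pt]$, hence so does $(1+c)\ell_m+c\,\pt\ell_{m-1}$. So $m=2$ and $c=-1$, and $\partial^+a_3=\partial^-a_3$ is a nonzero multiple of $\pt^2$. By (R2) the tail of $T_{2,1}$ is constant, so $\omega^3=(s_2,s_2,s_2)$. By Lemma~\ref{lem coproduct}, $T_{2,2}$ then contains $\ell_2\otimes\pt^2$. This contradicts (R2), since $a_2=\ell_2$ and the head is $(s_3,s_3+\tau s_2)$.
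\end{proof}

If $\sigma\neq0$, replacing $s_i$ by $s_i\sigma^{-i}$ and $t_k$ by $t_k\sigma^{1-k}$ only rescales the $a_n$. So we take $\sigma=1$ for the rest of this subsection. Then $a_2=\ell_2+t_0\pt^2$. With $\gamma=c_{1,1}=1+2t_0$, we have
\begin{equation}\label{eq a3}
\partial^-a_3=\theta_2a_2+\gamma\big((\theta_2+1)\pt^2+(1+\tau)\ell_2\big).
\end{equation}

\begin{lemma}\label{lem originary}
We have $\tau\neq0$. If $t_0=0$, the model lies in family 4.
\end{lemma}

\begin{proof}
Suppose $\tau=0$. By Lemma~\ref{lem K}, $t_3\neq0$ and $\partial^-a_3=0$. Equation \eqref{eq a3} gives $\theta_2=-\gamma$ and $t_0\gamma=0$, whence $\gamma=0$ and $s_2=0$. So $\partial^+a_3=2a_2$ and $\partial^+a_4=\lambda_3a_3+2\theta_3\,\pt a_2$. The head $(s_3,s_3,s_3+t_3)$ is nonconstant, so $s_3=0$ by (R2). Then $T_{2,2}=2t_3\,\ell_2\otimes a_2$, and its tail must be constant. This gives $\omega^4=(0,0,t_3,t_3)$ and $t_4=-2t_3$. Now
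\[
\partial^+a_5=(\theta_4+3t_3)a_4+t_3\theta_4\,\pt a_3\neq0,
\]
and the head of $T_{1,4}$ is nonconstant. So \eqref{eq ratio} holds for $(k,j)=(1,4)$. It gives $\alpha_{1,4}=0$ for $i=3$ and $\alpha_{1,4}=1$ for $i=4$, a contradiction.

Now let $t_0=0$, so that $\partial^-a_3=\pt^2+(1+\tau)a_2$. Suppose $\tau\neq-1$. Then (R2) and (R3) give $\omega^3=(s_2,0,0)$, that is, $t_3=s_2=-\tau$. Next $\partial^-a_4=s_2\,\pt\,\partial^-a_3$, so in the same way $\omega^4=(s_3,0,0,0)$. This gives $t_3=-\tau s_2$, and hence $\tau=-1$ after all.

So $\omega^2=(1,0)$. Suppose $\omega^i=(1,0,\ldots,0)$ for all $i\leq n$, where $n\geq2$. Then $a_{n+1}$ is a combination of rooted posets with $\partial^-a_{n+1}=\pt^n$. So it is the corolla, and $c_{1,n}=n$. By (R1) and \eqref{eq ratio} with $i=2$, the head of $T_{1,n}$ is $\omega^n$. By (R2) the tail of $T_{n,1}$ is constant. Thus $\omega^{n+1}=(1,0,\ldots,0)$, and by induction the model is in family 4.
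\end{proof}

In family 3, put $q=1+z$ and $a_0=z$. Then $\nu^n_j=q^j/z$, and Lemma~\ref{lem coproduct} with the $q$-Pascal rule gives
\begin{equation}\label{eq TP}
\Delta a_n=\frac1z\sum_{k=0}^n\begin{bmatrix}n\\k\end{bmatrix}_qa_k\otimes a_{n-k}.
\end{equation}
For $z>0$ this is, up to scaling, the Transitive Percolation formula of \cite{YZ}. It shows that for $r\geq2$ the element $a_r$ is primitive exactly when $q$ is a root of unity of order $r$.

\begin{lemma}\label{lem first deviation}
Let $t_0\neq0$. If $s_i=1$ for all $i$, the model lies in family 3 or 4. Otherwise let $r\geq2$ be least with $s_r\neq1$. Then $a_r$ is primitive, and $t_k=z^{k-1}$ for $0\leq k<r$, where $1+z$ is a root of unity of order $r$.
\end{lemma}

\begin{proof}
Put $r=\infty$ in the first case, and put $q=1+\tau\neq1$. For $n\leq r$ the $\omega^n$ are initial segments of one sequence $(1,q,\ldots)$. Let $2\leq n<r$. If $c_{n-1,1}=0$, then $c_{n,1}=t_0\neq0$. If $c_{n-1,1}\neq0$, then (R1) gives $\omega^n=(1,q,\ldots,q^{n-1})$. This means that $t_k=\tau^{k-1}$ for $1\leq k\leq n$, and $c_{n,1}=t_0+qc_{n-1,1}$. If moreover $q\neq0$, then (R2), \eqref{eq partial} and \eqref{eq MF} give
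\begin{equation}\label{eq match}
\partial^-a_{n+1}=c_{n,1}a_n+c_{n-1,1}(1-\tau t_0)\,\pt a_{n-1}.
\end{equation}

If $r=\infty$, then $c_{n-1,1}\neq0$ infinitely often, so $t_k=\tau^{k-1}$ for all $k\geq1$. For $q=0$ this is family 4. For $q\neq0$, (R2) and \eqref{eq match} give $t_0=1/\tau$, which is family 3.

Let $r<\infty$. In degrees at most $r+1$ all heads of length at least two are nonconstant, so $T_{k,j}=P_{k,j}\otimes a_j$ in these degrees. For $k+j=r$ with $k,j\geq1$, Lemma~\ref{lem coproduct} and \eqref{eq MF} show that $T_{k,j+1}$ contains $t_0(s_r-1)P_{k,j}\otimes\pt a_j$. So $P_{k,j}=0$, and $a_r$ is primitive.

For $r=2$ this says $t_0=-\frac12$, and we take $z=-2$. For $r\geq3$ take $n=r-1$ above. From $c_{r-1,1}=0$ we get $c_{r-2,1}\neq0$ and $q\neq0$, and then \eqref{eq match} gives $t_0=1/\tau$. So $a_1,\ldots,a_r$ are those of family 3 with $z=\tau$, and \eqref{eq TP} finishes the proof.
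\end{proof}

If $a_n$ is primitive, Lemma~\ref{lem coproduct} gives
\begin{equation}\label{eq prim}
\Delta a_{n+1}=a_{n+1}\otimes1+1\otimes a_{n+1}+\theta_n\,a_n\otimes\pt+\lambda_n\,\pt\otimes a_n .
\end{equation}

\begin{lemma}\label{lem roots}
If $t_0\neq0$ and $s$ is not constant, the model lies in family 5.
\end{lemma}

\begin{proof}
Let $r$ be as in Lemma~\ref{lem first deviation}. We must show that $\theta_n=\lambda_n=0$ for all $n\geq r$. Suppose $m\geq r$ is the least exception. Then $a_r,\ldots,a_m$ are primitive and $s_i=0$ for $r\leq i<m$. For $(k,j)=(1,r)$, the cases $i=1,2$ of \eqref{eq ratio} are incompatible, so $\lambda_r=c_{1,r}=0$.

\emph{Case $\theta_m\neq0$.} Here $s_m\neq0$ and $c_{m,1}\neq0$. With $\beta=\beta_{m,1}$, the first entry of the tail gives $s_m+\tau s_{m-1}=\beta s_{m-1}$. So $s_{m-1}\neq0$, which means $m=r$, and $\beta=s_r+\tau$. By \eqref{eq c}, $c_{r,2}=s_r\theta_r\neq0$, so \eqref{eq ratio} gives $s_{r+1}=s_r$. As $s_r\notin\{0,1\}$, equation \eqref{eq ratio} then fails for $(k,j)=(1,r+1)$. Hence
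\[
0=c_{1,r+1}=\lambda_{r+1}=\theta_{r+1}+s_r+\beta(\lambda_r-\theta_r)=s_r(t_0+1-\beta t_0).
\]
So $s_r+\tau=1+1/t_0$. For $r\geq3$ we have $t_0=1/\tau$, and we get the contradiction $s_r=1$.

For $r=2$ we have $t_0=-\frac12$ and $\beta=-1$. Together with $\lambda_2=0$ this gives $s_2=s_3=\frac23$ and $\tau=-\frac53$. From $\omega^3_2=\beta\omega^2_1$ we get $t_3=\frac{10}3$, and so $\omega^4_2=\frac{16}9$. Also $c_{1,3}=0$ and $c_{3,1}=\theta_3+\beta\theta_2=0$. Therefore $c_{2,3}=\frac23c_{2,2}$ and $c_{3,2}=\frac{16}9c_{2,2}$ are both nonzero. By \eqref{eq ratio} they give $s_4=s_2s_3$ and $s_4=s_3$ respectively, a contradiction.

\emph{Case $\theta_m=0$.} Here $\lambda_m\neq0$, so $m>r$. Also $m\notin J$, because $\omega^m_0=0$. We show by induction on $k\geq1$ that
\begin{gather*}
s_{m+k-1}=0,\qquad T_{m+k-j,j}=0\quad(1\leq j<m),\\
T_{k,m}=G_k\otimes a_m\text{ with }G_k\neq0,\qquad T_{k-1,m+1}\in\A\otimes a_{m+1}.
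\end{gather*}
For $k=1$ this is \eqref{eq prim}. Assume it for $k$, and write $\alpha_k=\alpha_{k,m}$. By Lemma~\ref{lem coproduct} and \eqref{eq MF}, $T_{k,m+1}$ equals $\theta_{m+k}G_k\otimes\pt a_m$ modulo $H\otimes a_{m+1}$. Its head begins with $s_{m+k}$, so (R2) and (R3) force $s_{m+k}=0$. The vanishing for $j<m$ therefore persists, and
\[
G_{k+1}=M_{\nu^{m+k}[m,m+k]}G_k,\qquad\text{where }\nu^{m+k}_m=\alpha_k\lambda_m .
\]
If $\nu^{m+k}[m,m+k]$ were zero, then $\alpha_k=0$ and $\omega^{m+k}=0$. So $G_{k+1}\neq0$ by Lemma~\ref{lem injective}, completing the induction.

Thus $s_n=0$ for all $n\geq r$. It follows that $\alpha_r=0$, and that the first $m+1$ entries of $\omega^{m+r+1}$ vanish. So the tail of $T_{r+1,m}$ is nonconstant, and $G_{r+1}\propto a_{r+1}$. Now $a_{r+1}=M^\circ_{\omega^r}a_r$ and $G_{r+1}=M^\circ_\omega G_r$, where $\omega$ is the tail of $T_{r,m}$. Taking rooted parts shows that $G_r$ is indecomposable. So $\omega\propto\omega^r$ by (R1), and $G_r\propto a_r$ by Lemma~\ref{lem injective}.

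The antichain has coefficient $t_0^{r-1}\neq0$ in $a_r$, and coefficient $\lambda_m^r\alpha_1\cdots\alpha_{r-1}$ in $G_r$. So $\alpha_{r-1}\neq0$, and \eqref{eq ratio} gives $t_i=0$ for $m-r<i<m$. Then $\lambda_{m-1}=0$ gives $t_{m-r}=0$. Hence $\omega^{m-1}=0$, a contradiction.
\end{proof}

\subsection{Proofs of the main propositions and theorems}\label{sec proofs}

\begin{proof}[Proof of Propositions~\ref{prop nonlinear} and~\ref{prop linear}]
In family 1 we have $a_{n+1}=\theta_n\,\pt F_n+s_{n-1}NF_n$. So $a_n$ lies in $\mathcal H_{CM}$, where it is a nonzero multiple of $N^{n-1}\pt$ modulo products. Thus $\A=\mathcal H_{CM}$. Proposition~\ref{prop nonlinear} now follows from Lemmas~\ref{lem phi}--\ref{lem csg nonlinear}.

Necessity in Proposition~\ref{prop linear} follows from Lemmas~\ref{lem ladders}--\ref{lem roots}. Conversely, family 2 gives $\K[\ell_1,\ell_2,\ldots]$, which is Hopf. In families 3--5 we may take $\sigma=1$. Family 3 is Hopf by \eqref{eq TP}. In family 4 we have $\nu^n=(t_0,t_0+1,\ldots,t_0+1)$, so for $k,j\geq1$ Lemma~\ref{lem coproduct} gives
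\[
T_{k,j}=(\id\otimes M)T_{k,j-1}+(t_0+1)(\pt\otimes1)T_{k-1,j}.
\]
By induction $T_{k,j}\in\A\otimes a_j$. In family 5, equation \eqref{eq TP} holds for $n\leq r$, and all $a_n$ with $n\geq r$ are primitive by \eqref{eq prim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop stall}]
Write $m=m_0\geq2$, so that $a_{m+1}=\theta_m\,\pt F_m$. Suppose $n>m$ is least with $a_{n+1}\notin\A'$. Then $\omega^n\neq0$, $F_n$ is a nonzero decomposable element of $\A'$, and Corollary~\ref{cor rules} applies in degree $n$. We use the following observation: if $XY$ is a monomial of least order in $G\in\A'$, then $X\otimes Y$ occurs in $\Delta G$.

Suppose $\omega^n$ is constant. By (R3), $\B$ is closed under $\Delta$, and $T_{k,n-k}\in\B\otimes\B$ for $0<k<n$. Applying the observation to the terms of $F_n$ outside $\B$ shows that there are none. Then $a_{n+1}\in\A'$. So $\omega^n$ is not constant.

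Take a monomial of least order in $F_n$, and let $F_i$ be its factor of least degree. If the order were at least three, (R2) would show that the first $n-i$ entries of $\omega^n$ are equal, and likewise the last $n-i$ entries. Since $2i<n$, $\omega^n$ would be constant. So the order is two. For each monomial $F_iF_j$ of $F_n$, (R1) gives
\[
\omega^n=(\alpha\omega^j,\beta\omega^i)=(\alpha'\omega^i,\beta'\omega^j).
\]
Since $\omega^m=0$, we must have $i,j<m$. In particular $n\leq2m-2$.

For $m<l\leq n$, the part $q_l$ of $F_l$ of order two is that of $a_l$ plus $\frac\phi2\sum F_iF_j$, summed over $i+j=l$ with $i,j\leq m$. By Lemma~\ref{lem rigid}, for $l>m+1$ the element $a_l$ has terms of order two only if $F_{l-1}\in\B$ and $q_{l-1}\neq0$. Now $q_n$ is nonzero and does not involve $F_m$. Descending from $l=n$, we find that the same is true of $q_{m+1}$, and that $F_{m+1}\in\B$ if $n>m+1$. Hence $\theta_m=-\phi\neq0$, and $q_{m+1}$ involves all of $F_2,\ldots,F_{m-1}$.

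It follows that $J=\{1,\ldots,m-1\}$. This is immediate if $n>m+1$. If $n=m+1$, then $\omega^n_0=s_m\neq0$, so (R1) gives $s_1,\ldots,s_{m-2}\neq0$. Then $\omega^m=0$ gives $t_2=\cdots=t_m=0$.

By (R2), every nonzero $T_{k,n-k}$ with $0<k<n$ now has a constant head and a constant tail. As $\omega^n$ is not constant, there is only one such $k$. So $n=2k$ and $q_n\propto F_k^2$, and by coassociativity the right factors of $T_{k,k}$ are primitive. Lemma~\ref{lem K}(1) gives $k\leq2$, so $m=3$ and $n=4$. But then $\omega^4=(s_3,s_3,s_3,s_3+t_4)$ has its last two entries equal, so it is constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Suppose first that the model is Hopf and $f'(0)s_0t_1=0$. Then $a_2\in\K[\pt]$. If $n\geq2$ were least with $a_{n+1}\notin\K[\pt]$, then $F_n$ would be a nonzero multiple of $\pt^n$, and $\omega^n\neq0$. Lemmas~\ref{lem criterion} and~\ref{lem injective}, applied to $T_{1,n-1}$ and $T_{n-1,1}$, show that both the first and the last $n-1$ entries of $\omega^n$ vanish. This is impossible, so $\A=\K[\pt]$.

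Otherwise normalise the model. If it does not stall, the $a_n$ are algebraically independent by Lemma~\ref{lem rigid}, and Propositions~\ref{prop nonlinear} and~\ref{prop linear} apply. If it is Hopf and stalls, Proposition~\ref{prop stall} applies, and $\omega^{m_0}=0$ gives $s_{m_0-1}=t_{m_0}=0$.

It remains to see that no model in Table~\ref{table} stalls. This is clear except in family 5. There $\omega^n\neq0$ for $n\leq r$. For $n>r$, the equations $\omega^n=0$ and $\lambda_{n-1}=0$ would give $\omega^{n-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm csg}]
The $\nu^n$ are initial segments of one sequence, with $\nu_j=0$ for $j<d$ and $\nu_d=t_d$. Let $M^{(j)}$ be the operator defined by $(\nu_j,\nu_{j+1},\ldots)$. We have $a_{d+k}=M^kb_d$, and $M$ vanishes in degrees below $d$. So Lemma~\ref{lem coproduct} gives
\begin{equation}\label{eq tower}
\Delta_{d+k-j,j}\,a_{d+k}=\big((M^{(j)})^k\otimes\id\big)\Delta_{d-j,j}\,b_d\qquad(1\leq j\leq d).
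\end{equation}
Call an element of a poset \emph{low} if fewer than $d$ elements lie below it. Since $M$ never adds a low element, each component of a poset occurring in $\A$ has at most $d$ low elements.

Suppose the model is Hopf. Then $\K[b_1,\ldots,b_d]$ is Hopf for degree reasons. Let $1\leq j<d$, and let $G$ be a nonzero left factor of $\Delta_{d-j,j}b_d$. The first nonzero weight of $M^{(j)}$ is $w_{d-j}$. By the proof of Lemma~\ref{lem injective}, $(M^{(j)})^kG$ contains a poset with at most $d$ components and at least $k$ low elements. For $k>d^2$ this contradicts \eqref{eq tower}. So $b_d$ is primitive.

Taking $j=d$ gives $(M^{(d)})^k1\in\A$ for all $k$. In particular $\pt\in\A$, so $b_1\neq0$. The weight $w_0$ of $M^{(d)}$ is $t_d\neq0$. Suppose $w_i\neq0$ for some $i\geq1$. Consider a poset in which the elements below each nonminimal element are exactly $i$ minimal elements. Every way of growing it has the same nonzero weight, so it occurs in $\A$. But there are connected posets of this kind with arbitrarily many low elements. For $i=1$ take corollas. For $i\geq2$ put one element above each $i$-subset of a large antichain. This contradiction shows that $\nu_j=t_d$ for all $j\geq d$, which by binomial inversion is the stated formula for $t_k$.

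Conversely, under the stated conditions Lemma~\ref{lem coproduct} gives, by induction on $k$,
\[
\Delta a_{d+k}=a_{d+k}\otimes1+\sum_{i=0}^k\binom ki(t_d\,\pt)^i\otimes a_{d+k-i},
\]
so the model is Hopf.
\end{proof}

\section{Conclusions}

For real nonnegative $s$ and $t$, only the families 1, 2, 3, 6 and 8 survive, and the couplings of Theorem~\ref{thm csg} are excluded. Restricting further to the two regions of \cite{YZ} recovers the theorem proved there. In particular, Transitive Percolation with positive couplings is not Hopf for any nonlinear $f$, while the forest and tree models remain Hopf for every $f$ with $f'(0)\neq0$.

For complex CSG models the answer is now complete. When $t_0$ or $t_1$ is nonzero, the model is Hopf exactly when $t_k=0$ for all $k\geq2$, or $t$ is geometric, or $t_k=(-1)^{k-1}t_1$ for all $k\geq1$. When both vanish, Theorem~\ref{thm csg} applies.

Yeats and Zalel suggested that, under mild hypotheses, couplings which are Hopf for a nonlinear $f$ should also be Hopf for $1+u$. Within Table~\ref{table} this holds with exactly one exception, family 11 with $\kappa\neq0$. Its coproduct is
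\[
\Delta F=F\otimes1+\sum_{j\geq1}(1-F-\kappa\,\pt)^{1-j}\otimes F_j .
\]

Two parts of the full characterization remain open. We have shown that a Hopf model which stalls gains no further generators, but we have not listed such models. For $d\geq2$ we have treated only the CSG models. A general answer there must take some information about $b(x)$ as given, since for $f=1$ the question is simply whether $b_1,\ldots,b_d$ generate a subHopf algebra.

\end{document}
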